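\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem*{mainthmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mA}{\mathcal{A}_r}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\from}{\colon}
\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\os}{CV_r}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ds}{d_{\mathrm{sym}}}

\begin{document}

\title{Short Loops and Stable Strata in Outer Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of the theorem of Algom-Kfir, Kapovich, and Pfaff on the stability of dominant strata of periodic geodesics in Outer space. Instead of matching the fold sequences of two nearby geodesics, we compare finitely many loops at two points. This suffices because a periodic Nielsen path can always be detected by a loop of length at most $10$.
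\end{abstract}

\maketitle

\section{Introduction}

The orders of the zeros of a quadratic differential sort Teichm\"uller geodesics into strata. The principal stratum, where every zero is simple, is open. Gadre and Maher \cite{gm} used a coarse form of this fact to show that, for suitable random walks, the axis of a random mapping class is principal.

Algom-Kfir, Kapovich, and Pfaff \cite{akkp} found a counterpart of this openness in the Outer space $\os$ of the free group $F_r$. They consider the space $\mA$ of periodic fold lines of expanding irreducible train track maps, in which two lines are close if they stay close for a long time. The role of the zeros is played by the ideal Whitehead graph $IW(\vphi)$ of a fully irreducible $\vphi\in\out$. These notions are recalled in \S\ref{s:background}.

\begin{df}[Dominant graphs, strata, \& basins]
Let $r\ge3$. A disjoint union of complete graphs $\mG=K_{n_1}\sqcup\dots\sqcup K_{n_m}$ is \emph{$r$-dominant} if each $n_i\ge3$ and $\sum(1-\frac{n_i}{2})=\frac32-r$. The \emph{stratum} $\mS_r(\mG)\subseteq\mA$ consists of the axes of the ageometric fully irreducible $\vphi$ with $IW(\vphi)\cong\mG$. For the \emph{basin} $B\mS_r(\mG)$ one asks only that $IW(\vphi)$ be a union of components of $\mG$.
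\end{df}

Our purpose is to give a simpler proof of the main theorem of \cite{akkp}.

\begin{mainthmA}
Suppose that $r\ge 3$, that $\mG$ is an $r$-dominant graph with $m$ components, and that $L\in\mS_r(\mG)$. Put $k=m+r-1\le 3r-4$. Then $L$ lies in the $k$-skeleton $\os^{(k)}$ and has a neighborhood $U\subseteq\mA$ such that, for each $L'\in U$:
\begin{itemize}
\item[(a)] if $L'\subseteq\os^{(k)}$, then $L'\in B\mS_r(\mG)$;
\item[(b)] if $L'\subseteq\os^{(k)}$ and $L'$ has no full folds, then $L'\in\mS_r(\mG)$;
\item[(c)] in any case, $L'$ is an axis of an ageometric fully irreducible outer automorphism whose ideal Whitehead graph is a disjoint union of complete graphs.
\end{itemize}
\end{mainthmA}

Parts (a) and (b) are \cite[Theorem A]{akkp}, with $k$ made explicit, and (c) is a by-product of our argument. In the \emph{principal} case, where $\mG$ consists of $2r-3$ triangles, we have $\os^{(k)}=\os$.

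The proof in \cite{akkp} works with maps. It builds a special train track map $g$ for $L$ that fixes all vertices and all but one direction, and that legalizes all long turns in the sense of Coulbois and Lustig \cite{cl}. It then matches the fold sequences of $L$ and $L'$ to obtain a map $g\circ f\circ g^2$ for $L'$, and analyzes the turns and Nielsen paths of this composition.

We work with loops, and need no long turns, special representative, or factorization. If $X'$ lies far enough beyond a generic point $X$ of $L$, and is a translate of it, then every short loop of $X$ crosses in $X'$ exactly the legal turns, and these are all the turns but one. Which turns a loop crosses depends only on the simplex, so the short loops behave in the same way along a line $L'$ passing near $X$ and then near $X'$. We apply this to two loops. A short loop made of turns taken along $L'$ determines the Whitehead graphs of $L'$. A periodic Nielsen path would give a short loop that never becomes legal (Lemma~\ref{l:detect}), so there is none.

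The neighborhoods in $\mA$ are defined without reference to orientation, and it is implicit in \cite{akkp} that a line near $L$ runs in the same direction as $L$. We prove this in \S\ref{ss:direction}, which has no other purpose.

As in \cite{akkp}, full irreducibility comes from Pfaff's criterion \cite{pfaff}, and the loss of components is traced to identified vertices. The closest later work is that of Kapovich, Maher, Pfaff, and Taylor. They apply Theorem~A to random outer automorphisms in \cite{kmpt1}. In \cite[Proposition 3.4]{kmpt2} they show that a greedy folding path that fellow travels a principal axis inherits its legal turns, and the idea of transferring turns by means of a legal loop of bounded length comes from there. They go on to show that a ray that fellow travels translates of such an axis for arbitrarily long times is eventually legalizing. For periodic lines, Lemma~\ref{l:detect} reduces that question to loops of bounded length at a single point.

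\section{Background \& Definitions}\label{s:background}

\subsection{Outer space}

A point of $\os$ is a marked metric graph of rank $r$ and volume $1$. By a \emph{vertex} we mean a point of valence at least $3$. Varying the edge lengths of a marked graph with $j+1$ edges gives an open $j$-simplex $\sigma$. The \emph{open star} of $\sigma$ is the open set of points whose marked graph becomes that of $\sigma$ on collapsing a (possibly empty) forest. It meets $\os^{(j)}$ only in $\sigma$.

A \emph{turn} is an unordered pair of distinct directions at a point. A \emph{loop} is a nontrivial conjugacy class of $F_r$, realized in each marked graph as an immersed circle. A marked metric graph has only finitely many loops of length below a given bound. The Lipschitz distance $d(X,Y)$ is the logarithm of the largest factor by which a loop is stretched from $X$ to $Y$, and a loop attaining this factor is a \emph{witness}. The metric $\ds(X,Y)=d(X,Y)+d(Y,X)$ is proper and induces the usual topology \cite{fm}.

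\begin{df}[Cutting]
A loop that traverses an oriented edge twice can be \emph{cut} there into two loops. Together these cross the same edges and turns as before, with the same multiplicities. Repeated cutting ends with \emph{elementary} loops, which traverse no oriented edge twice. In a graph of volume $1$, an elementary loop has length at most $2$.
\end{df}

\subsection{Periodic fold lines}

A \emph{fold} identifies initial segments of two oriented edges with a common initial vertex. It is \emph{full} if both segments are entire edges. In particular, a fold that identifies two distinct vertices is full.

\begin{df}[Periodic fold lines]
Let $g\from\G\to\G$ be an expanding irreducible train track map representing $\vphi\in\out$. Give $\G$ the metric of volume $1$ that $g$ stretches uniformly by a factor $e^T>1$. Performing a Stallings fold decomposition of $g$ continuously, and repeating it in both directions, gives marked metric graphs $\G_t$ for $t\in\RR$, with $\G_0=\G$, and surjective \emph{fold maps} $f_{ts}\from\G_s\to\G_t$ for $s\le t$. We parametrize so that $\vol(\G_t)=e^{-t}$. The path $L(t)=e^t\G_t$ in $\os$ is a \emph{periodic fold line} for $g$, and an \emph{axis} of $\vphi$ if $\vphi$ is fully irreducible.

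We have $L(t+T)=L(t)\vphi$. Following $f_{t+T,t}$ by the homothety $\G_{t+T}\to\G_t$ given by periodicity defines the \emph{return map} $g_t\from\G_t\to\G_t$, with $g_0=g$.
\end{df}

For a loop or immersed path $\gamma$ in $\G_s$, we write $\gamma_t$ for its tightened image in $\G_t$ and $\ell_t(\gamma)$ for the length of $\gamma_t$.

\begin{df}[Legal \& taken turns]
A turn of $\G_t$ is \emph{illegal} if some fold map identifies its two directions, and \emph{legal} otherwise. It is \emph{taken} if it is crossed by the image of an edge of $\G_{jT}$ for some integer $j\le t/T$. A path or loop is legal (resp.\ taken) if all its turns are.
\end{df}

The train track property says that taken turns are legal. Fold maps and return maps send legal turns to legal turns and taken turns to taken turns. Hence the number of illegal turns of $\gamma_t$ is nonincreasing in $t$.

\begin{lem}\label{l:cover}
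Each $\G_t$ is covered by elementary taken loops. In particular, every direction belongs to a taken turn.
\end{lem}

\begin{proof}
Any given edge of $\G$ is crossed three times by some $g^n(e)$, hence twice in the same direction. The part between these crossings closes up to a taken loop. So taken loops cover each $\G_{jT}$, and their images cover each later $\G_t$. Now cut them.
\end{proof}

Fold maps preserve the lengths of legal loops and lengthen no loop. Thus $d(L(s),L(t))=t-s$ for $s\le t$, and every legal loop of $\G_s$ is a witness.

\begin{df}[Topology on $\mA$]
The set $B(L,R,\veps)$ consists of the $L'\in\mA$ that have a subsegment of length $R$ inside the $\veps$-neighborhood of $L$ for $\ds$. These sets form a neighborhood basis at $L$.
\end{df}

\subsection{Nielsen paths \& Whitehead graphs}

A \emph{periodic Nielsen path (PNP)} of $g$ is a nontrivial immersed path $\rho$ with $g^p(\rho)\simeq\rho$ rel endpoints for some $p\ge1$. A fully irreducible $\vphi$ is \emph{ageometric} if some train track representative of it has no PNP.

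\begin{df}[Whitehead graphs]
The \emph{local Whitehead graph} at a point of $\G_t$ has the directions at that point as its vertices and the taken turns as its edges. At each point with at least three $g_t$-periodic directions, take the subgraph spanned by those directions, and let $SW_t$ be the disjoint union of these subgraphs. If $\vphi$ is fully irreducible and $g$ has no PNP, then $SW_0$ is the \emph{ideal Whitehead graph} $IW(\vphi)$ of \cite{hm}.
\end{df}

\begin{lem}\label{l:return}
The fold maps are bijective on periodic points and induce isomorphisms $SW_s\cong SW_t$.
\end{lem}

\begin{proof}
We may assume $s\le t\le s+T$. Then $g_s=b\circ a$ and $g_t=a\circ b$, where $a=f_{ts}$ and $b$ is $f_{s+T,t}$ followed by a homothety. So $a$ is a bijection on periodic points and periodic directions. On $SW_t$ its inverse is $g_s^j\circ b$ for a suitable $j$, and both maps preserve taken turns.
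\end{proof}

\subsection{Results from the literature}

In the following statements $g$, $\vphi$, and $\G_t$ are as above.

\begin{itemize}
\item[(F1)] If $g$ has a PNP, then it has one with exactly one illegal turn \cite[Lemma 3.4]{bh}. If $g$ has no PNP, then every loop is legal in $\G_t$ for all large $t$ (\cite[Lemmas 4.2.5, 4.2.6]{bfh00}, \cite[Lemma 2.7]{hm}).

\item[(F2)] \emph{Bounded cancellation} \cite[Lemma 3.1]{bfh97}. A lift of $f_{ts}$ to the universal covers maps each segment into the closed $\vol(\G_s)$-neighborhood of the segment joining the images of its endpoints. Thus, if $\mu$ is a subpath of a loop or immersed path $\gamma$ in $\G_s$, then $\gamma_t$ contains all of $\mu_t$ except for length at most $\vol(\G_s)$ at each end.

\item[(F3)] \emph{Full irreducibility criterion} \cite[Proposition 4.1]{pfaff}. If $g$ has no PNP, its transition matrix is primitive, and the local Whitehead graphs of $\G_0$ are connected, then $\vphi$ is fully irreducible.

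\item[(F4)] If $\vphi$ is ageometric and fully irreducible and $IW(\vphi)$ is $r$-dominant, then no train track representative of $\vphi$ has a PNP. This follows from the main theorem and Lemma 4.4 of \cite{mp}, since complete graphs have no cut vertices.

\item[(F5)] For each $\eta>0$ there is a $C$ such that $\ds\le Cd$ on the \emph{thick part} of $\os$ where all loops have length at least $\eta$ \cite[Theorem 24]{akb}.
\end{itemize}

\section{Nielsen path detection}

We call a loop \emph{short} at $X\in\os$ if its length in $X$ is at most $10$. The next proof uses the device, familiar from \cite{bfh97}, of shielding a path from cancellation by legal segments.

\begin{lem}\label{l:detect}
Let $L$ be a periodic fold line for a map with a PNP. Then for each $s$ there is a loop that is short at $L(s)$ and is not legal in any $\G_t$ with $t\ge s$.
\end{lem}

\begin{proof}
By periodicity assume $s\ge0$, and put $V=\vol(\G_s)$. Let $\rho$ be a PNP in $\G_0$ with one illegal turn. For arbitrarily large $t$, the path $\rho_t$ is a copy of $\rho$ scaled by $e^{-t}$. Hence $\rho_t$ has exactly one illegal turn for every $t\ge0$, and $\ell_t(\rho)\to0$. By (F2), each of the two legal legs of $\rho_s$ therefore has length at most $2V$.

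Using Lemma~\ref{l:cover}, prolong each leg legally by $2V$. This gives an immersed path $\mu$ of length at most $8V$. Like any immersed path in $\G_s$, it can be closed up to an immersed loop $\gamma$. A shortest closing path does not run through a point twice in the same direction, so we can arrange $\ell_s(\gamma)\le10V$.

Neither leg of $\rho_s$ ever cancels completely, so $\mu_t$ is $\rho_t$ with a segment of length $2V$ attached at each end. By (F2), $\gamma_t$ contains $\rho_t$ and so is not legal.
\end{proof}

\begin{prop}\label{p:criterion}
Let $L$ be a periodic fold line for a map $g$ representing $\vphi\in\out$. Let $s<t$, and let $\tau$ be a turn at a trivalent vertex $w$ of $\G_t$. Suppose that
\begin{equation}\tag{$*$}
\text{each loop that is short at $L(s)$ crosses in $\G_t$ exactly the turns other than $\tau$.}
\end{equation}
Let $P$ be the set of vertices of $\G_t$ other than $w$. Then $\vphi$ is ageometric and fully irreducible, and $IW(\vphi)\cong\bigsqcup_{v\in P_0}K_{\deg v}$ for some $P_0\subseteq P$. If $L$ has no full folds, then $P_0=P$.
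\end{prop}

\begin{proof}
Applying $(*)$ to an elementary taken loop of $\G_s$ shows that every turn of $\G_t$ other than $\tau$ is taken. By $(*)$ again, every loop that is short at $L(s)$ is legal in $\G_t$. So $g$ has no PNP, by Lemma~\ref{l:detect}.

We check the other hypotheses of (F3). The local Whitehead graphs of $\G_t$ are complete, apart from a path at $w$, so they are connected. Folding preserves this, since a fold that identifies two points also identifies a direction at one with a direction at the other. By periodicity, the local Whitehead graphs of $\G_0$ are connected. Primitivity now follows as in \cite{dkl}. If the irreducible transition matrix had period $p>1$, the edges would fall into $p$ classes with each path $g^n(e)$ confined to one class. No taken turn would join different classes, contradicting the connectedness of $\G_0$ and of its local Whitehead graphs. Thus $\vphi$ is fully irreducible and ageometric.

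By Lemma~\ref{l:return}, $IW(\vphi)\cong SW_t$. The turn folded just after time $t$ is illegal, so it is $\tau$. Hence $P$ is exactly the set of points having three directions that pairwise form legal turns. It follows that $g_t(P)\subseteq P$ and that no point outside $P$ has three periodic directions. Let $P_0$ be the set of periodic points in $P$. Since $g_t$ is injective on the directions at each point of $P$, all directions at points of $P_0$ are periodic. So $SW_t=\bigsqcup_{v\in P_0}K_{\deg v}$.

Finally, the images of the points of $P$ are vertices at all later times. If no fold is full, they are never identified. Then $g_t$ permutes $P$, and $P_0=P$.
\end{proof}

\section{Dominant axes}

Throughout this section $\mG=K_{n_1}\sqcup\dots\sqcup K_{n_m}$ is $r$-dominant, $k=m+r-1$, and $L\in\mS_r(\mG)$ is an axis of $\vphi$ defined by $g$. By (F4), $g$ has no PNP. We call a time $t$ \emph{generic} if it lies strictly between the beginning and the end of a fold.

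\subsection{Graphs \& loops along the axis}

We start with an Euler characteristic count, as in \cite{mp}.

\begin{lem}\label{l:shape}
We have $L\subseteq\os^{(k)}$, and each $\G_t$ has exactly one illegal turn. For generic $t$, the point $L(t)$ lies in an open $k$-simplex, and the vertices of $\G_t$ are periodic points $v_1,\dots,v_m$ of valences $n_1,\dots,n_m$ together with one trivalent vertex $w$. The illegal turn is then at $w$, and all other turns are taken.
\end{lem}

\begin{proof}
By Lemma~\ref{l:return}, $SW_t\cong\mG$. Let $v_i$ be the vertex of $\G_t$ carrying $K_{n_i}$. We have
\[
\sum_i(n_i-2)=2r-3\qquad\text{and}\qquad\sum_v(\deg v-2)=2r-2 .
\]
The $v_i$ are distinct, since otherwise the second sum would exceed the first by at least $2$. So either some $v_i$ has one additional direction, or there is one additional vertex $w$, which is trivalent. The number of edges is $k$ in the first case and $k+1$ in the second.

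In the first case, the additional direction forms an illegal turn with at most one other direction, as no two of the others are ever identified. In the second case, at least two of the three turns at $w$ are taken, by Lemma~\ref{l:cover}. Since folding continues, there is in both cases exactly one illegal turn. At a generic time the end of the folded segment is a trivalent vertex with an illegal turn. It cannot be a $v_i$, so the second case holds.
\end{proof}

\begin{lem}\label{l:loops}
Let $t$ be generic and $C>0$. There is an $N\ge1$ such that each loop of length at most $C$ in $L(t)$ crosses in $\G_{t+NT}$ exactly the legal turns.
\end{lem}

\begin{proof}
By Lemma~\ref{l:shape}, there is a $q$ such that the images of the edges of $\G_{-qT}$ cross all legal turns of $\G_t$. Each of the finitely many loops in question eventually becomes legal, by (F1). The transition matrix of $g$ is primitive because $\vphi$ is fully irreducible. So for large $N$ each of these loops is legal in $\G_{(N-q)T}$ and crosses all of its edges. The claim follows by periodicity.
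\end{proof}

\subsection{The direction of nearby lines}\label{ss:direction}

The next lemma prevents a fold line from following $L$ backward. Its last step shortens a loop in the manner of the reduction of witnesses to candidates in \cite{fm}.

\begin{lem}\label{l:backward}
Let $t_0\in\RR$. Suppose that each loop in a set $W$ is a witness from $L(t)$ to $L(s)$ for all $s<t\le t_0$. Then $W$ fails to cover $\G_t$ for some $t<t_0$.
\end{lem}

\begin{proof}
Suppose $W$ covers all these graphs. Let $\nu_t(\gamma)$ be the number of times $\gamma_t$ crosses the illegal turn. Folding that turn by a small amount $\delta$ lowers the volume by $\delta$, shortens $\gamma$ by $2\delta\nu_t(\gamma)$, and leaves $\nu_t(\gamma)$ unchanged. Hence the loops of $W$ maximize $\nu_t/\ell_t$ among all loops, for every $t<t_0$. The maximum is positive, since every turn is crossed by some loop.

Let $\gamma\in W$. If $\nu_t(\gamma)$ were constant for $t<t_0$, then $\gamma$ would have bounded length in $L(t)$ as $t\to-\infty$. By Lemma~\ref{l:loops} and periodicity it would become legal before time $t_0$, which it does not. So at some $t<t_0$ the left limit $\nu_{t-}(\gamma)$ exceeds $\nu_t(\gamma)$. Fix this $t$. The loops of $W$ maximize both $\nu_{t-}/\ell_t$ and $\nu_t/\ell_t$, and the first maximum is the larger.

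For $s$ slightly less than $t$, the map $f_{ts}$ identifies two small segments issuing from $w$. Their far endpoints are not both vertices, since the $v_i$ are never identified (Lemma~\ref{l:return}). Choose one that is not a vertex, and let $v\in\G_t$ be its image. Let $x$ and $y$ be the images of its two directions, with $y$ pointing back along the folded segment. Then $\nu_{t-}$ counts the crossings in $\G_t$ of the turns $\{x,b\}$ with $b\ne y$. Every other turn of $\G_t$ is the image of a legal turn, so the illegal turn of $\G_t$ is $\{x,a\}$ for some $a\neq y$.

Choose a loop of $W$ that uses $y$, and cut it in $\G_t$. Since $\ell_t$, $\nu_t$, and $\nu_{t-}$ are additive under cutting, every piece maximizes both ratios. Let $\gamma$ now be an elementary piece that uses $y$. It uses $x$ at most twice, so $0<\nu_t(\gamma)<\nu_{t-}(\gamma)\le2$. Thus $\nu_t(\gamma)=1$ and, up to orientation, $\gamma=\alpha\beta$, where $\alpha$ leaves $v$ by $a$ and returns by some $b\notin\{x,y\}$, while $\beta$ leaves and returns by $x$. One of $\alpha,\beta$ uses $y$, necessarily in its interior.

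If $\alpha$ does, replace it by a proper initial segment ending at $v$. The resulting loop is immersed because $\alpha$ does not use $x$. If $\beta$ does, replace it by a proper terminal segment of $\beta$ or $\bar\beta$ beginning with $y$. The resulting loop is immersed because $b\ne y$. Either way we obtain a shorter loop that still crosses $\{x,a\}$, contradicting the maximality of $\nu_t(\gamma)/\ell_t(\gamma)$.
\end{proof}

\begin{lem}\label{l:near}
Let $s<t$, and let $O$ and $O'$ be neighborhoods of $L(s)$ and $L(t)$. There are $R,\veps>0$ such that each $L'\in B(L,R,\veps)$ has a translate $L'\vphi^j$ passing through $O$ and later through $O'$.
\end{lem}

\begin{proof}
Otherwise choose counterexamples $L_i\in B(L,2i,1/i)$. After shifting parameters and translating by powers of $\vphi$, the segment $L_i([-i,i])$ lies within $1/i$ of $L$ and the points $L_i(0)$ are bounded. These segments lie in a fixed thick part, as $L$ is periodic. By (F5) and the Arzel\`a--Ascoli theorem, a subsequence converges pointwise to a geodesic $c\from\RR\to\os$ contained in $L$. Write $c=L\circ\theta$, with $\theta$ continuous and strictly monotone. If $\theta$ is increasing, it is a translation. Then $L_i$ passes through $O$ and later through $O'$ for large $i$, a contradiction.

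So $\theta$ is decreasing, and it maps $[0,\infty)$ onto $(-\infty,\theta(0)]$ because $d(c(0),c(u))=u$. The elementary taken loops of $L_i(0)$ have bounded length in $c(0)$. After passing to a subsequence, they form a set $W$ independent of $i$. For $0\le u<u'$, these loops cover $L_i(u)$ and are witnesses from $L_i(u)$ to $L_i(u')$. Both properties pass to $c$, the first because $L_i(u)$ eventually lies in the open star of the simplex of $c(u)$. This contradicts Lemma~\ref{l:backward}.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem A]
Lemma~\ref{l:shape} gives $L\subseteq\os^{(k)}$ and $k\le\dim\os=3r-4$. Fix a generic time $t$ and take $N$ from Lemma~\ref{l:loops} with $C=20$. Let $O$ be the $\ds$-ball of radius $\log2$ about $L(t)$. Let $\sigma$ be the open $k$-simplex containing $L(t+NT)$, and let $O'$ be its open star. Take $U=B(L,R,\veps)$ from Lemma~\ref{l:near}.

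Let $L'\in U$. The conclusions are unaffected by translation, so we may assume that $L'$ passes through a point $Y\in O$ and later through a point $Z\in O'$. A loop that is short at $Y$ has length at most $20$ in $L(t)$. In the marked graph of $\sigma$ it therefore crosses exactly the turns other than one fixed turn $\tau$ at the trivalent vertex $w$.

If $L'\subseteq\os^{(k)}$, then $Z\in\sigma$. So $L'$ satisfies $(*)$ at $Y$ and $Z$, and the vertices of $Z$ other than $w$ have valences $n_1,\dots,n_m$. Proposition~\ref{p:criterion} gives (a) and (b).

In general, the graph of $Z$ is obtained from that of $\sigma$ by blowing up the $v_i$ to trees. Each turn at a point of such a tree lies on an immersed path joining two of the original directions at $v_i$. A loop crossing all turns at $v_i$ thus crosses all of these turns. Hence $(*)$ still holds, and Proposition~\ref{p:criterion} gives (c).
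\end{proof}

\end{document}
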